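\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\La{\Lambda}
\def\sB{\mathcal B}
\def\sF{\mathcal F}
\def\bZ{\mathbb Z}
\def\ee{\emptyset}

\title[Coherent presentations of singular Artin categories]{Presenting singular Artin categories coherently:\\ the relations among singular braid relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reduced expressions of parabolic double cosets in a Coxeter group generalise reduced words. B.~Elias and H.~Ko proved that any two reduced expressions of a double coset are connected by three kinds of braid relations. In this paper we determine the relations among these relations for an arbitrary Coxeter system. We work in the singular Artin category, which is defined by the braid relations alone. We prove that it is cancellative and admits a faithful functor to the Artin monoid. We then show that all cycles of braid relations are generated by commutation squares and by one loop for each finitary set $I$ and each three-element set $\Delta$ of simple reflections with $I\cup\Delta$ finitary. None of these loops can be omitted. As applications of the method, we obtain generating cells in all dimensions and minimal projective resolutions for the category algebra. As an example, we write down the loops for the symmetric group on four letters.
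\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Matsumoto and Tits, the reduced words of an element of a Coxeter group $W$ are connected by braid moves. J.~Tits \cite{Ti} also described the cycles of such moves: they are generated by commutation squares and by cycles in finite parabolic subgroups of rank three. These are now known as the Zamolodchikov relations. They govern actions of Artin monoids on categories (see P.~Deligne \cite{De} for finite type and S.~Gaussent, Y.~Guiraud and P.~Malbos \cite{GGM} in general), and they occur among the defining relations of the Hecke category \cite{EW}.

When flag varieties are replaced by partial flag varieties, elements of $W$ are replaced by double cosets $W_IwW_J$, and words are replaced by sequences of subsets of the set $S$ of simple reflections. G.~Williamson \cite{Wi} introduced reduced expressions in this setting in his work on singular Soergel bimodules. More recently, B.~Elias and H.~Ko \cite{EK} found the corresponding braid relations, namely the up-up, down-down and switchback relations, and proved the analogue of the Matsumoto--Tits theorem. This leaves the problem of finding the singular analogues of the Zamolodchikov relations, that is, of describing all cycles of singular braid relations. We know of no earlier solution, and this paper gives one for every Coxeter system.

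Our approach is through divisibility in the category $\sB$ defined by the singular braid relations. (The word ``singular'' is used as in \cite{EK}; the monoids of Baez and Birman play no role.) In Sections 2 and 3 we identify reduced expressions with chains in the facial weak order and compute the join of any set of arrows with a common source $I$. These joins are indexed by the subsets $\Delta\subseteq S$ for which $W_{I\cup\Delta}$ is finite. In Section 4 we deduce that $\sB$ is cancellative and admits a faithful functor to the Artin monoid (Theorem \ref{cancel} and Corollary \ref{faithful}). The main result is Theorem \ref{main}. It says that the sets $\Delta$ with one, two and three elements index, respectively, the generators, the relations and a minimal complete set of relations among the relations. It applies to all morphisms of $\sB$, reduced or not. The additional quadratic relation, which turns $\sB$ into the singular Coxeter monoid of \cite{EK}, is not treated here.

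In Section 6 we continue the pattern in all dimensions and obtain minimal projective resolutions. Section 7 lists the loops in type $A_3$, where they are hexagons, decagons and $14$-gons.

We use several earlier ideas. The facial weak order of a finite Coxeter group was studied by A.~Dermenjian, C.~Hohlweg and V.~Pilaud \cite{DHP}, following work of Krob, Latapy, Novelli, Phan and Schwer and of Palacios and Ronco. They proved that it is a lattice and computed its M\"obius function. With T.~McConville \cite{DHMP}, they determined the homotopy types of its intervals. For finite $W$, Lemma \ref{key} is close to their computations, and the case of reduced morphisms in Proposition \ref{sphere} can be read off from their results. The induction in Section 4 follows the pattern of Garside's proof of cancellativity \cite{Ga} (cf.\ \cite{BS}, \cite{DDGKM}). The resolution in Section 6 is modelled on that of C.~Squier \cite{Sq} for Artin monoids (cf.\ \cite{DL}).

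\section{Singular expressions and faces}

Let $(W,S)$ be a Coxeter system with $S$ finite and with length function $\ell$. A subset $I\subseteq S$ is {\it finitary} if $W_I$ is finite. In this case $w_I$ is the longest element of $W_I$, $T_I$ is its set of reflections, and $\ell(I)=\ell(w_I)$. Let $\La$ be the set of finitary subsets.

Write $\leq$ for the right weak order, so that $x\leq y$ means $\ell(y)=\ell(x)+\ell(x^{-1}y)$. Let $N(w)$ be the set of reflections $t$ with $\ell(tw)<\ell(w)$. We use the following standard facts (see \cite[Chs.~2--4]{BB}).
\begin{itemize}
\item[(W1)] We have $x\leq y$ if and only if $N(x)\subseteq N(y)$. Left multiplication by $x$ is an order isomorphism from the lower set $\{y\mid \ell(xy)=\ell(x)+\ell(y)\}$ onto $\{z\mid z\geq x\}$.
\item[(W2)] If $s\leq w$ for all $s\in K$, then $K\in\La$ and $w_K\leq w$.
\item[(W3)] If $L\subseteq K\in\La$, then $N(w_K)=T_K$ and $N(w_Lw_K)=T_K\setminus T_L$.
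\end{itemize}

Let $Q$ be the quiver with vertex set $\La$ and an arrow $I\to J$ whenever $I$ and $J$ differ by one element. The arrow is {\it upward} if $I\subset J$ and {\it downward} otherwise. Its {\it weight} is $|\ell(I)-\ell(J)|\geq1$. A path $\gamma=[I_0,\dots,I_r]$ is called an {\it expression}. Paths are composed from left to right, and the weight $|\gamma|$ is the sum of the weights of the arrows. Put
\[
x(\gamma)=\prod w_{I_{i-1}}w_{I_i},\qquad d(\gamma)=\sum\big(\ell(I_{i-1})-\ell(I_i)\big),
\]
where $i$ runs in increasing order over the downward arrows of $\gamma$.

\begin{definition}\label{reduced}
The expression $\gamma$ is {\it reduced} if $\ell(x(\gamma)w_{I_r})=d(\gamma)+\ell(I_r)$. It is then a reduced expression of the double coset $W_{I_0}x(\gamma)W_{I_r}$.
\end{definition}

This is the length criterion shown in \cite{EK} to be equivalent to Williamson's definition.

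A {\it face} is a pair $(x,I)\in W\times\La$ with $\ell(xw_I)=\ell(x)+\ell(I)$. Thus $x$ is the shortest and $xw_I$ the longest element of $xW_I$. The set $\sF$ of faces carries the {\it facial weak order}
\[
(x,I)\leq(y,J)\iff x\leq y\ \text{ and }\ xw_I\leq yw_J .
\]
Its intervals are finite. Write $1_I=(1,I)$. A face $(y,J)$ lies above $1_I$ exactly when $yw_J$ is the longest element of $W_IyW_J$. So the faces $(y,J)\geq1_I$ correspond bijectively to the $W_I$-$W_J$ double cosets.

Let $Z=(x,I)$ be a face. By (W1), the translation
\begin{equation}\label{translate}
(y,J)\longmapsto Z\cdot(y,J)=(xy,J)
\end{equation}
is an order isomorphism from the lower set
\[
\{(y,J)\geq1_I\mid \ell(xyw_J)=\ell(x)+\ell(yw_J)\}
\]
of $\sF_{\geq1_I}$ onto $\sF_{\geq Z}$.

An arrow $\alpha:I\to J$ sends the face $Z=(x,I)$ to the pair
\[
Z\alpha=\begin{cases}(x,J),&\text{if $\alpha$ is upward;}\\ (xw_Iw_J,J),&\text{if $\alpha$ is downward.}\end{cases}
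\]
For a downward arrow this is always a face, and $\ell(xw_Iw_J)=\ell(x)+\ell(I)-\ell(J)$. Whenever $Z\alpha$ is a face, we have $Z<Z\alpha$. We say that a path {\it leads} from $Z$ to $Y$ if applying its arrows successively to $Z$ produces only faces and ends at $Y$.

\begin{lemma}\label{chains}
An expression $\gamma=[I_0,\dots,I_r]$ is reduced if and only if it leads from $1_{I_0}$ to a face. This face is $(x(\gamma),I_r)$, and we call it the face of $\gamma$.
\end{lemma}

\begin{proof}
Let $x_i$ and $d_i$ be the values of $x$ and $d$ on $[I_0,\dots,I_i]$. If all the pairs $(x_i,I_i)$ are faces, then $\ell(x_i)=d_i$ by induction on $i$, and $\gamma$ is reduced.

Conversely, let $\gamma$ be reduced. The element $x_r$ is a product of factors whose lengths add up to $d_r$. Hence $\ell(x_i)=d_i$ for all $i$, and $(x_r,I_r)$ is a face. Suppose that $(x_{i+1},I_{i+1})$ is a face. If $I_i\subset I_{i+1}$, then $x_i=x_{i+1}$ and $(x_i,I_i)$ is a face. Otherwise $x_iw_{I_i}=x_{i+1}w_{I_{i+1}}$ has length $d_{i+1}+\ell(I_{i+1})=d_i+\ell(I_i)$, and again $(x_i,I_i)$ is a face.
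\end{proof}

\section{Two lemmas on joins}

Fix $I\in\La$. We label the arrows starting at $I$ by simple reflections as follows.
\begin{itemize}
\item For $s\notin I$ with $I\cup\{s\}\in\La$, let $\alpha_s$ be the arrow $I\to I\cup\{s\}$.
\item For $s\in I$, let $\alpha_s$ be the arrow $I\to I\setminus\{w_Isw_I\}$.
\end{itemize}
Call $\Delta\subseteq S$ {\it admissible} for $I$ if $K=I\cup\Delta$ is finitary. With $L=K\setminus(I\cap\Delta)$, define the {\it elementary face}
\begin{equation}\label{elem}
E_\Delta=E_{I,\Delta}=(w_Lw_K,\;w_KLw_K).
\end{equation}
This is a face above $1_I$, and the longest element of its coset is $w_K$. Note that $E_\ee=1_I$ and $E_{\{s\}}=1_I\alpha_s$. We abbreviate $E_{\{s\}},E_{\{s,t\}},\dots$ to $E_s,E_{st},\dots$. For a face $Y=(y,J)\geq1_I$, put
\[
D(Y)=\{s\in S\setminus I\mid s\leq yw_J\}\cup\{s\in I\mid s\leq y\}.
\]

\begin{lemma}\label{key}
Let $Y\geq1_I$.
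\begin{itemize}
\item[(1)] The set $D(Y)$ is admissible, and it is nonempty if $Y\neq1_I$.
\item[(2)] For admissible $\Delta$, we have $D(E_\Delta)=\Delta$, and $E_\Delta\leq Y$ if and only if $\Delta\subseteq D(Y)$.
\end{itemize}
In particular, $E_\Delta$ and $E_{\Delta'}$ have an upper bound in $\sF$ if and only if $\Delta\cup\Delta'$ is admissible, and their join is then $E_{\Delta\cup\Delta'}$.
\end{lemma}

\begin{proof}
Write $Y=(y,J)$.

(1) Every $s\in I\cup D(Y)$ satisfies $s\leq yw_J$, so $D(Y)$ is admissible by (W2). If $y\neq1$, then any $s\in S$ with $s\leq y$ belongs to $D(Y)$. If $y=1$, then $J\supseteq I$ and $D(Y)=J\setminus I$.

(2) The equality $D(E_\Delta)=\Delta$ follows from (W3). Since $D$ is order-preserving, $E_\Delta\leq Y$ implies $\Delta\subseteq D(Y)$.

Now suppose $\Delta\subseteq D(Y)$, and let $K,L$ be as in \eqref{elem}. By (W2), $w_K\leq yw_J$. By (W1) and (W3), it remains to prove $T_K\setminus T_L\subseteq N(y)$. Consider the geometric representation of $W$, with simple roots $\beta_s$. Let $v$ be the linear form with $v(\beta_s)=0$ for $s\in J$ and $v(\beta_s)=1$ otherwise.

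Let $\beta$ be a positive root with reflection $t_\beta$. If $y^{-1}\beta$ is a root of $W_J$, then it is positive, because $y$ is the shortest element of $yW_J$. In this case $v(y^{-1}\beta)=0$ and $w_Jy^{-1}\beta$ is negative. If $y^{-1}\beta$ is not a root of $W_J$, then $y^{-1}\beta$, $w_Jy^{-1}\beta$ and the nonzero number $v(y^{-1}\beta)$ have the same sign. Therefore
\[
t_\beta\in N(y)\iff v(y^{-1}\beta)<0,\qquad t_\beta\in N(yw_J)\iff v(y^{-1}\beta)\leq0 .
\]
So $v(y^{-1}\beta_s)\leq0$ for all $s\in K$, with strict inequality for $s\in I\cap\Delta=K\setminus L$. If $t_\beta\in T_K\setminus T_L$, then $\beta$ is a nonnegative combination of the $\beta_s$, $s\in K$, with a positive coefficient at some $s\in K\setminus L$. Hence $v(y^{-1}\beta)<0$ and $t_\beta\in N(y)$, as required.

The last assertion follows from (1) and (2).
\end{proof}

\begin{lemma}\label{local}
Let $Z=(x,I)$ be a face.
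\begin{itemize}
\item[(1)] If $Z\leq Y=(y,J)$, then some path leads from $Z$ to $Y$. The paths which do so are exactly the reduced expressions starting at $I$ with face $(x^{-1}y,J)$.
\item[(2)] Suppose that $\{s,t\}$ is admissible for $I$ and that $Z\alpha_s$ and $Z\alpha_t$ are faces. Then $Z\cdot E_{st}$ is a face, and it is the join of $Z\alpha_s$ and $Z\alpha_t$ in $\sF$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The translation \eqref{translate} identifies the interval from $1_I$ to $(x^{-1}y,J)$ with the interval from $Z$ to $Y$, compatibly with the arrows. This and Lemma \ref{chains} give the second assertion. If $Z<Y$, then Lemma \ref{key} provides an arrow $\alpha$ such that $Z\alpha$ is a face and $Z\alpha\leq Y$. The first assertion follows by induction on the size of the interval.

(2) By hypothesis, $x$ has no right descent in $K=I\cup\{s,t\}$. Hence $\ell(xw_K)=\ell(x)+\ell(K)$, and $E_{st}$ lies in the domain of \eqref{translate}. Any upper bound of $Z\alpha_s$ and $Z\alpha_t$ has the form $Z\cdot Y'$ with $Y'\geq E_s,E_t$. Then $Y'\geq E_{st}$ by Lemma \ref{key}.
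\end{proof}

\section{Divisibility in the singular Artin category}

\begin{definition}
The {\it singular Artin category} $\sB=\sB(W,S)$ is the quotient of the path category of $Q$ by the relations which identify any two reduced expressions with the same source and the same face.
\end{definition}

Equivalently, $\sB$ is defined by the braid relations of \cite{EK}; this will be reproved in Theorem \ref{main}. For a reduced expression from $I$ to $J$ we have $d(\gamma)=\ell(x(\gamma))$, and for every expression from $I$ to $J$ we have $|\gamma|=2d(\gamma)+\ell(J)-\ell(I)$. Thus $x$, $d$ and the weight are well defined on morphisms. It follows that each morphism has finitely many expressions, and that either all of them are reduced or none is.

For faces $Z\leq Y$, Lemma \ref{local}(1) shows that the paths leading from $Z$ to $Y$ represent a single morphism, which we denote by $\langle Z,Y\rangle$. Clearly $\langle Z,Y\rangle\langle Y,Y'\rangle=\langle Z,Y'\rangle$. The morphisms
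\[
e_\Delta=e_{I,\Delta}=\langle1_I,E_{I,\Delta}\rangle
\]
are called {\it elementary}. With $K,L$ as in \eqref{elem}, the morphism $e_\Delta$ goes up from $I$ to $K$ and then down to $w_KLw_K$. We write $g\preceq f$, and call $g$ a {\it left divisor} of $f$, if $f=gh$ for some $h$.

\begin{proposition}\label{garside}
Let $Z\leq Z_1,Z_2$ be faces and suppose that $\langle Z,Z_1\rangle f_1=\langle Z,Z_2\rangle f_2$ in $\sB$. Then $Z_1$ and $Z_2$ have a join $Y$ in $\sF$, and there is a morphism $g$ with $f_i=\langle Z_i,Y\rangle g$ for $i=1,2$.
\end{proposition}

\begin{proof}
We use induction on the weight $n$ of $\langle Z,Z_1\rangle f_1$. If $Z=Z_1$, take $Y=Z_2$ and $g=f_2$. The case $Z=Z_2$ is symmetric, and these cases include $n=0$. Now let $n>0$ and assume the proposition for all smaller weights.

{\it Step 1.} Consider paths of weight $n$ starting at a vertex $I$. For two such paths, write $\alpha_s\gamma\approx\alpha_t\gamma'$ if $\{s,t\}$ is admissible and there is a morphism $g$ such that
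\[
\gamma=\langle E_s,E_{st}\rangle g\quad\text{and}\quad\gamma'=\langle E_t,E_{st}\rangle g\quad\text{in }\sB .
\]
We allow $s=t$. We claim that any two paths representing the same morphism are related by $\approx$.

The relation is reflexive and symmetric. To prove transitivity, suppose that $\alpha_s\gamma\approx\alpha_r\gamma''\approx\alpha_t\gamma'$, by means of $g_1$ and $g_2$. Then
\[
\langle E_r,E_{rs}\rangle g_1=\gamma''=\langle E_r,E_{rt}\rangle g_2,
\]
and this morphism has weight less than $n$. By induction and Lemma \ref{key}, the set $\{r,s,t\}$ is admissible, and there is a $g$ with $g_1=\langle E_{rs},E_{rst}\rangle g$ and $g_2=\langle E_{rt},E_{rst}\rangle g$. Hence
\[
\gamma=\langle E_s,E_{rst}\rangle g,\qquad\gamma'=\langle E_t,E_{rst}\rangle g .
\]
So $\alpha_s\gamma\approx\alpha_t\gamma'$, by means of $\langle E_{st},E_{rst}\rangle g$.

It remains to check the claim when the two paths differ by one defining relation. If the relation does not involve the first arrow, then $s=t$ and $\gamma=\gamma'$ in $\sB$. Otherwise the paths have the form $\alpha_s\eta\zeta$ and $\alpha_t\eta'\zeta$, where $\alpha_s\eta$ and $\alpha_t\eta'$ are reduced with the same face $Y'$. By Lemma \ref{key}, $\{s,t\}$ is admissible and $E_{st}\leq Y'$. We may take $g=\langle E_{st},Y'\rangle\zeta$. This proves the claim.

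{\it Step 2.} Let $Z<Z_1,Z_2$. By Lemma \ref{local}(1), there are arrows such that $Z\alpha_s\leq Z_1$ and $Z\alpha_t\leq Z_2$ are faces. By Step 1 and Lemma \ref{local}(2), the join $Z_0$ of $Z\alpha_s$ and $Z\alpha_t$ exists, and there is a $g_0$ with
\[
\langle Z\alpha_s,Z_1\rangle f_1=\langle Z\alpha_s,Z_0\rangle g_0,\qquad
\langle Z\alpha_t,Z_2\rangle f_2=\langle Z\alpha_t,Z_0\rangle g_0 .
\]
Applying induction to the first equality gives $Z_3=Z_1\vee Z_0$ and a $g_1$ with $f_1=\langle Z_1,Z_3\rangle g_1$ and $g_0=\langle Z_0,Z_3\rangle g_1$. The second equality becomes
\[
\langle Z\alpha_t,Z_2\rangle f_2=\langle Z\alpha_t,Z_3\rangle g_1 .
\]
Applying induction again gives $Y=Z_2\vee Z_3$ and a $g$ with $f_2=\langle Z_2,Y\rangle g$ and $g_1=\langle Z_3,Y\rangle g$. Thus $f_1=\langle Z_1,Y\rangle g$. Finally, an upper bound of $Z_1$ and $Z_2$ lies above $Z_0$, hence above $Z_3$, and hence above $Y$. So $Y=Z_1\vee Z_2$.
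\end{proof}

For a morphism $f$ with source $I$, put $D(f)=\{s\mid\alpha_s\preceq f\}$.

\begin{theorem}\label{cancel}
\begin{itemize}
\item[(1)] The category $\sB$ is left and right cancellative.
\item[(2)] For every morphism $f$ with source $I$, the set $D(f)$ is admissible for $I$. For admissible $\Delta$, we have $D(e_\Delta)=\Delta$, and $e_\Delta\preceq f$ if and only if $\Delta\subseteq D(f)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Proposition \ref{garside} with $Z=1_I$ and $Z_1=Z_2=E_s$ shows that arrows can be cancelled on the left. For an expression $\gamma$ from $I$ to $J$, put $m(\gamma)=x(\gamma)w_J$, and let $\gamma^*$ be the reversed path. If $\gamma$ is an arrow, then $m(\gamma)=w_{I\cup J}$, and in general $m(\gamma\gamma')=m(\gamma)w_Jm(\gamma')$. Hence $m(\gamma^*)=m(\gamma)^{-1}$. Also $d(\gamma^*)+\ell(I)=d(\gamma)+\ell(J)$. So reversal preserves the defining relations and induces an anti-involution of $\sB$. Right cancellativity follows.

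(2) Suppose that $e_\Delta\preceq f$ and $s\in D(f)$. By Proposition \ref{garside} and Lemma \ref{key}, $\Delta\cup\{s\}$ is admissible and $e_{\Delta\cup\{s\}}\preceq f$. By induction, every $\Delta\subseteq D(f)$ is admissible and satisfies $e_\Delta\preceq f$. Every expression of $e_\Delta$ leads from $1_I$ to $E_\Delta$, so $D(e_\Delta)=D(E_\Delta)=\Delta$. This also gives the converse implication.
\end{proof}

Let $B^+$ be the Artin monoid of $(W,S)$, and let $b(w)\in B^+$ be the element given by any reduced word of $w\in W$.

\begin{corollary}\label{faithful}
There is a faithful functor $\mathbf x:\sB\to B^+$ sending each upward arrow to $1$ and each downward arrow $I\to J$ to $b(w_Iw_J)$. It restricts to an isomorphism $\operatorname{End}_\sB(\ee)\cong B^+$.
\end{corollary}

\begin{proof}
For a reduced expression $\gamma$ we have $\mathbf x(\gamma)=b(x(\gamma))$, so $\mathbf x$ is well defined. Put $\iota(s)=[\ee,\{s\},\ee]$. A reduced word of $w$ is sent by $\iota$ to a reduced expression with face $(w,\ee)$. Hence $\iota$ defines a homomorphism $B^+\to\operatorname{End}_\sB(\ee)$ with $\mathbf x\iota=\mathrm{id}$. Let $u_I=\langle1_\ee,1_I\rangle$. We claim that
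\begin{equation}\label{intertwine}
u_If=\iota(\mathbf x(f))\,u_J\qquad\text{for all }f:I\to J.
\end{equation}
It suffices to check this for an arrow. Then both sides are reduced, with face $1_J$ if the arrow is upward and $(w_Iw_J,J)$ if it is downward.

Now $\mathbf x(f)=\mathbf x(g)$ for $f,g:I\to J$ implies $u_If=u_Ig$, and so $f=g$ by Theorem \ref{cancel}(1). The case $I=J=\ee$ of \eqref{intertwine} gives the last assertion.
\end{proof}

\begin{remark}
The monoid $B^+$ embeds in the Artin group \cite{Pa}. Hence $\sB$ embeds in its enveloping groupoid.
\end{remark}

\section{The coherent presentation}

For each $I\in\La$ and each admissible set $\Delta=\{s,t\}$ with $s\neq t$, fix an expression of $e_{I,\Delta}$ beginning with $\alpha_s$ and one beginning with $\alpha_t$. Let $\rho_{I,\Delta}$ be the relation equating them. There are three kinds.
\begin{itemize}
\item[(R1)] {\sf Up-up relations}, for $s,t\notin I$:
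\[
[I,\,I\cup\{s\},\,I\cup\{s,t\}]=[I,\,I\cup\{t\},\,I\cup\{s,t\}].
\]
\item[(R2)] {\sf Down-down relations}, for $s,t\in I$. These are the reversed up-up relations.
\item[(R3)] {\sf Switchback relations}, for $s\notin I$ and $t\in I$. With $K=I\cup\{s\}$, they equate $[I,K,K\setminus\{w_Ktw_K\}]$ with a reduced expression of the same double coset beginning with the downward arrow $\alpha_t$.
\end{itemize}
The braid relations of \cite{EK} are such a choice. Nothing below depends on the choice.

For a morphism $f$, let $\Gamma(f)$ be the following graph. Its vertices are the expressions of $f$. For each relation $\rho$ with sides $\eta,\eta'$, and all paths $\gamma,\zeta$ such that $\gamma\eta\zeta$ represents $f$, there is an edge $\gamma\rho\zeta$ joining $\gamma\eta\zeta$ and $\gamma\eta'\zeta$. Two relations applied to subpaths with no arrow in common can be applied in either order. The resulting $4$-cycle is called a {\it commutation square}.

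Suppose that $f$ is not an identity. Sending an expression to the label of its first arrow defines a map
\[
\pi:\Gamma(f)\longrightarrow\text{the complete graph on }D(f).
\]
An {\it initial edge} $\rho_{I,\{s,t\}}\zeta$ is sent to the edge $\{s,t\}$, and every other edge is sent to a vertex. Let $\Gamma_s(f)$ be the subgraph of expressions beginning with $\alpha_s$, with the non-initial edges between them. By left cancellation, $f=\alpha_sf_s$ for a unique $f_s$, and $\Gamma_s(f)\cong\Gamma(f_s)$.

\begin{definition}
Let $\Delta$ be admissible for $I$, with $|\Delta|=3$. A {\it singular Zamolodchikov loop} of type $(I,\Delta)$ is a closed walk in $\Gamma(e_{I,\Delta})$ whose image under $\pi$ winds once round the triangle on $\Delta$.
\end{definition}

Let $\mathcal Z$ be a collection of closed walks in the graphs $\Gamma(g)$. Define a $2$-complex $X_{\mathcal Z}(f)$ by attaching to $\Gamma(f)$ a $2$-cell along every commutation square and along every walk $\gamma z\zeta$, where $z\in\mathcal Z$ and $\gamma,\zeta$ are paths.

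\begin{theorem}\label{main}
Let $(W,S)$ be a Coxeter system with $S$ finite.
\begin{itemize}
\item[(1)] Every graph $\Gamma(f)$ is connected, and singular Zamolodchikov loops of every type exist.
\item[(2)] If $\mathcal Z$ contains one singular Zamolodchikov loop of each type, then $X_{\mathcal Z}(f)$ is simply connected for every morphism $f$ of $\sB$.
\item[(3)] Conversely, if all the $X_{\mathcal Z}(f)$ are simply connected, then $\mathcal Z$ contains a closed walk in $\Gamma(e_{I,\Delta})$ for every $I$ and every admissible $\Delta$ with $|\Delta|=3$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) We use induction on the weight of $f$, the case of an identity being trivial. Each $\Gamma_s(f)$, $s\in D(f)$, is connected. For distinct $s,t\in D(f)$, Theorem \ref{cancel} gives $f=e_{\{s,t\}}f_{st}$ with $f_{st}$ unique. The initial edges between $\Gamma_s(f)$ and $\Gamma_t(f)$ are then the edges $\rho_{I,\{s,t\}}\zeta$, where $\zeta$ is an expression of $f_{st}$. In particular, there is such an edge, and $\Gamma(f)$ is connected.

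If $f=e_{I,\Delta}$ with $|\Delta|=3$, choose one initial edge for each of the three pairs in $\Delta$, and join their endpoints inside the subgraphs $\Gamma_s(f)$. This gives a loop of type $(I,\Delta)$.

(2) Again we use induction on the weight, and we may assume that $f$ is not an identity. The complex $X_{\mathcal Z}(f)$ contains the pairwise disjoint subcomplexes $\alpha_sX_{\mathcal Z}(f_s)$, $s\in D(f)$. They are simply connected by induction, and they contain all the vertices and all the non-initial edges. Contracting each of them to a point does not change the fundamental group. The resulting complex has vertex set $D(f)$, and its edges are the initial edges.

Let $\zeta,\zeta'$ be adjacent in $\Gamma(f_{st})$. The edges $\rho_{I,\{s,t\}}\zeta$ and $\rho_{I,\{s,t\}}\zeta'$ are opposite sides of a commutation square whose other two sides have been contracted. Since $\Gamma(f_{st})$ is connected, all edges from $s$ to $t$ are therefore homotopic relative to their endpoints. Thus the fundamental group is a quotient of that of the complete graph on $D(f)$.

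Now let $\Delta\subseteq D(f)$ with $|\Delta|=3$. By Theorem \ref{cancel}(2), $\Delta$ is admissible and $f=e_{I,\Delta}h$ for some $h$. Let $z\in\mathcal Z$ be of type $(I,\Delta)$, and let $\zeta$ be an expression of $h$. The $2$-cell attached along $z\zeta$ makes the triangle on $\Delta$ null-homotopic. The triangles normally generate the fundamental group of a complete graph, so $X_{\mathcal Z}(f)$ is simply connected.

(3) Let $f=e_{I,\Delta}$ with $|\Delta|=3$, and suppose that $\mathcal Z$ contains no walk in $\Gamma(f)$. We show that the boundary of every $2$-cell of $X_{\mathcal Z}(f)$ has null-homotopic image under $\pi$. A commutation square is sent into a single edge or vertex. A walk $\gamma z\zeta$ with $\gamma$ nontrivial, or with $z$ in the graph of an identity, is sent to a vertex. Any other walk has the form $z\zeta$, with $z$ in $\Gamma(g)$ for a proper left divisor $g$ of $f$. Here $D(g)\neq\Delta$, since otherwise $f\preceq g$ by Theorem \ref{cancel}(2). So this walk is also sent into a single edge or vertex.

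Hence $\pi$ extends to a map from $X_{\mathcal Z}(f)$ to the triangle graph on $\Delta$. By (1), the extension is surjective on fundamental groups. So $X_{\mathcal Z}(f)$ is not simply connected.
\end{proof}

For a reduced morphism $f$, the graph $\Gamma(f)$ is the graph of reduced expressions of a double coset. In this case the connectedness in (1) is the theorem of Elias and Ko, and (2) is the singular analogue of Tits' theorem on cycles.

\begin{corollary}
Suppose that we are given a category for each $I\in\La$, a functor for each arrow of $Q$, and a natural isomorphism for each relation $\rho_{I,\Delta}$. Suppose that the composite isomorphism round one singular Zamolodchikov loop of each type is the identity. Then, for any two expressions of a morphism of $\sB$, all sequences of relations joining them induce the same isomorphism between the associated functors.
\end{corollary}

\begin{proof}
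The composite round a commutation square is the identity by the interchange law. Now apply Theorem \ref{main}(2).
\end{proof}

\section{Higher syzygies}

Let $P(f)$ be the finite poset of left divisors of $f$ other than the identity and $f$ itself. We identify a poset with its order complex, and we regard the empty set as the sphere $S^{-1}$.

\begin{proposition}\label{sphere}
Let $f$ be a morphism which is not an identity. If $f=e_\Delta$ is elementary, then $P(f)$ is homotopy equivalent to $S^{|\Delta|-2}$. Otherwise $P(f)$ is contractible.
\end{proposition}

\begin{proof}
By Theorem \ref{cancel}(2), the map $g\mapsto e_{D(g)}$ is an idempotent order-preserving map of $P(f)$ to itself, and $e_{D(g)}\preceq g$. So $P(f)$ is homotopy equivalent to the image of this map \cite[Cor.~10.12]{Bj}. The image is isomorphic to the poset of nonempty subsets $\Delta'\subseteq D(f)$ with $e_{\Delta'}\neq f$. If $f$ is elementary, then only $D(f)$ is excluded, and we get the face poset of the boundary of a simplex. Otherwise the poset has the greatest element $D(f)$.
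\end{proof}

\begin{theorem}\label{cells}
There are finite contractible CW complexes $C(f)$, one for each morphism $f$ of $\sB$, and associative cellular embeddings $C(g)\times C(h)\to C(gh)$, with the following properties. The cells of $C(f)$ are indexed by the factorisations $f=e_1\cdots e_m$ into elementary morphisms other than identities. The dimension of such a cell is $\sum_i(|D(e_i)|-1)$, and the product of cells corresponds to the concatenation of factorisations.
\end{theorem}

\begin{proof}
Let $C(f)$ be a point if $f$ is an identity, and proceed by induction on the weight. Each $g\in P(f)$ determines a unique $h$ with $f=gh$; put $C_g=C(g)\times C(h)$. The cells of $C_g$ are indexed by those factorisations of $f$ in which some initial product equals $g$. Glue the complexes $C_g$ by identifying cells with the same index. This is possible by associativity, since the cell $(e_1,\dots,e_m)$ is attached in each $C_g$ containing it as the product of the cells $(e_i)$. We obtain a CW complex $C'(f)$ whose cells are indexed by the factorisations with $m\geq2$.

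An intersection $C_{g_1}\cap\dots\cap C_{g_k}$ is nonempty exactly when the $g_i$ form a chain in $P(f)$. In that case it is a product of complexes $C(h)$ of smaller weight, so it is contractible. The nerve theorem says that a finite CW complex covered by subcomplexes, all of whose nonempty intersections are contractible, is homotopy equivalent to the nerve of the cover (see \cite[\S4.G]{Ha}). Hence $C'(f)\simeq P(f)$.

If $f$ is not elementary, put $C(f)=C'(f)$. If $f=e_\Delta$, obtain $C(f)$ by attaching one cell of dimension $|\Delta|-1$ along a cellular homotopy equivalence $S^{|\Delta|-2}\to C'(f)$. In both cases $C(f)$ is contractible by Proposition \ref{sphere}.
\end{proof}

We now give the linear version, where the attaching maps are explicit. Let $R$ be a commutative ring and let $R\sB$ be the category algebra, graded by weight. For $I\in\La$, let $P_I$ be the projective right module with basis the morphisms with source $I$. Let $S_I=R$ be its quotient by the span of the morphisms of positive weight. Fix a total order on $S$, write $J(\Delta)$ for the target of $e_{I,\Delta}$, and put
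\[
F_k=\bigoplus_{\Delta\text{ admissible for }I,\ |\Delta|=k}[\Delta]\otimes P_{J(\Delta)} .
\]
Thus $F_0=P_I$. For $\Delta=\{s_1<\dots<s_k\}$, define
\[
\partial([\Delta]\otimes g)=\sum_{i=1}^k(-1)^{i-1}\,[\Delta\setminus\{s_i\}]\otimes\langle E_{\Delta\setminus\{s_i\}},E_\Delta\rangle g .
\]

\begin{theorem}\label{resolution}
The complex $(F_\bullet,\partial)$ is a projective resolution of $S_I$, and the entries of its differentials have positive weight. Consequently, $\operatorname{Ext}^k_{R\sB}(S_I,S_J)$ is a free $R$-module with basis indexed by the admissible sets $\Delta$ with $|\Delta|=k$ and $J(\Delta)=J$. If $R\neq0$, the projective dimension of $S_I$ is $\max\{|K|\mid I\subseteq K\in\La\}$.
\end{theorem}

\begin{proof}
Assign the morphism $f=e_\Delta g$ to the basis element $[\Delta]\otimes g$. The map $\partial$ preserves this assignment. By Theorem \ref{cancel}, the basis elements assigned to a given $f$ correspond bijectively to the subsets of $D(f)$. So they span the augmented chain complex of the simplex on $D(f)$. This complex is exact unless $D(f)$ is empty, that is, unless $f$ is the identity of $I$. This proves the first assertion.

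The differentials vanish after applying $\operatorname{Hom}(-,S_J)$, which gives the second assertion. The largest admissible sets for $I$ are the largest finitary sets containing $I$, which gives the third.
\end{proof}

\begin{corollary}
Let $M_{I,J}(q)=\sum_{f:I\to J}q^{|f|}\in\bZ[[q]]$. Then the matrix $M(q)$ is invertible, and the $(I,J)$ entry of its inverse is the polynomial
\[
\sum_{\Delta:\ J(\Delta)=J}(-1)^{|\Delta|}q^{\,2\ell(I\cup\Delta)-\ell(I)-\ell(J)},
\]
where $\Delta$ runs over the sets admissible for $I$.
\end{corollary}

\begin{proof}
The exponent is the weight of $e_{I,\Delta}$. Take graded Euler characteristics in Theorem \ref{resolution}.
\end{proof}

\section{The case of type $A_3$}

Let $W$ be the symmetric group on four letters, with $S=\{1,2,3\}$. We write subsets of $S$ without braces or commas. The switchback relations are
\begin{gather*}
[1,13,3]=[1,\ee,3],\qquad[1,12,1]=[1,\ee,2,\ee,1],\qquad[2,12,2]=[2,\ee,1,\ee,2],\\
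[12,123,12]=[12,1,13,1,12],\qquad[13,123,12]=[13,3,23,2,12],
\end{gather*}
together with their images under reversal and under the graph automorphism $\sigma$ exchanging $1$ and $3$. The only three-element set is $\Delta=S$. So Theorem \ref{main} asks for eight loops, one for each $I\subseteq S$.

For $I=\ee$, the six upward paths from $\ee$ to $123$ form a hexagon of up-up relations.

For $I=1$, the following expressions form a decagon. Each is joined to the next by one relation, and the last is joined to the first.
\[
\begin{array}{rl@{\qquad}rl}
(1)&[1,12,123,12]&(6)&[1,\ee,2,\ee,3,\ee,2,12]\\
(2)&[1,13,123,12]&(7)&[1,\ee,2,\ee,3,\ee,1,12]\\
(3)&[1,13,3,23,2,12]&(8)&[1,\ee,2,\ee,3,13,1,12]\\
(4)&[1,\ee,3,23,2,12]&(9)&[1,\ee,2,\ee,1,13,1,12]\\
(5)&[1,\ee,2,23,2,12]&(10)&[1,12,1,13,1,12]
\end{array}
\]
The first arrow changes exactly three times and takes all three possible values. So this is a loop of type $(1,S)$, and applying $\sigma$ gives one of type $(3,S)$.

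For $I=2$, consider the walk
\[
\begin{array}{ll}
\gamma_1=[2,23,123,13],&\gamma_4=[2,\ee,3,\ee,1,12,1,13],\\
\gamma_2=[2,23,2,12,1,13],&\gamma_5=[2,\ee,3,\ee,1,\ee,2,\ee,1,13],\\
\gamma_3=[2,\ee,3,\ee,2,12,1,13],\quad&\gamma_6=[2,\ee,3,13,1,\ee,2,\ee,1,13].
\end{array}
\]
Two up-up relations and one down-down relation join $\gamma_6$ to $\sigma(\gamma_6)$. Continue with $\sigma(\gamma_5),\dots,\sigma(\gamma_1)$, and return to $\gamma_1$ by an up-up relation. This $14$-gon is a loop of type $(2,S)$.

In each of these four loops the last arrow also changes exactly three times and takes three different values. Their reversals are therefore loops of types $(123,S)$, $(12,S)$, $(23,S)$ and $(13,S)$. Thus two hexagons, four decagons and two $14$-gons, together with the commutation squares, generate all cycles of singular braid relations in type $A_3$.

\end{document}
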